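\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\emptyset}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ex}{e}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Oriented Unbounded Matroids and Rank Inequalities}
\author{Claude}
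\date{Autonomous unpublished manuscript}
\keywords{Oriented matroid, polymatroid, unbounded matroid, rank inequality, subspace arrangement}
\subjclass[2020]{05B35, 52C40, 52C35, 52B40}

\begin{document}

\begin{abstract}
The codimensions of the intersections in a subspace arrangement form a polymatroid, but they obey many linear inequalities beyond the polymatroid axioms, beginning with Ingleton's. We prove that none of these survives when subspaces are replaced by intersections of pseudospheres: a linear rank inequality holds for all oriented matroids only if it holds for all polymatroids. More precisely, if no two incomparable cyclic flats of a polymatroid form a modular pair, then some multiple of it is the rank function of a family of subsets of an oriented matroid. Consequently every matroid is a limit of rescaled orientable polymatroids with the same lattice of flats. The proof introduces orientations of unbounded matroids on products of chains, and constructs them by patching together local realizations over a large dilate of the base polytope.
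\end{abstract}

\maketitle

\section{Introduction}

A \defterm{polymatroid} records the dimensions in a configuration of subspaces and forgets the subspaces themselves. For linear spaces $X_1,\dots,X_n$, the function $\rho(A)=\codim\bigcap_{i\in A}X_i$ is monotone and submodular. These conditions, the \defterm{Shannon inequalities}, are the polymatroid axioms. They are far from describing the functions that actually occur. Ingleton \cite{Ingleton} found a further linear inequality for four subspaces, Dougherty, Freiling and Zeger \cite{DFZ} found all the inequalities for five, and Kinser \cite{Kinser} found a new one for every larger $n$. K\"uhne and Yashfe proved that it is undecidable whether some multiple of a given matroid comes from a subspace arrangement \cite{KY1}, and also whether the matroid is a limit of rescaled arrangements \cite{KY2}.

Berggren, Martin and Samper \cite{BMS} model a subspace arrangement by an \defterm{unbounded matroid}, or \defterm{U-matroid}, on a product of chains. They ask for an oriented version of their theory, aimed at the topology of arrangements \cite[\S8]{BMS}. For hyperplanes the oriented theory is classical: by the Folkman--Lawrence theorem, oriented matroids are arrangements of pseudospheres. The corresponding objects in higher codimension are families of spheres, each an intersection of members of one pseudosphere arrangement. We call their codimension functions \defterm{orientable polymatroids}.

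In this paper we define orientations of the U-matroids that model arrangements, and we determine, up to scaling and limits, which rank functions they allow. Call a polymatroid \defterm{strict} if no two incomparable cyclic flats form a modular pair. Our main result (Theorem~\ref{thm:main}) is that \emph{every strict polymatroid has an orientable multiple}. It has the following consequences.

\begin{enumerate}
\item Oriented matroids satisfy no linear rank inequality except the consequences of the Shannon inequalities (Corollary~\ref{cor:shannon}). Every rational ray in the interior of the polymatroid cone contains an orientable polymatroid.
\item Every geometric lattice is the intersection lattice of a family of spheres cut out by pseudospheres, with codimension a function of rank and as close to proportional to rank as desired (Corollary~\ref{cor:lattice}). Thus the approximation problem that is undecidable for subspaces always has a solution for pseudospheres.
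\end{enumerate}
We do not prove that every matroid has an orientable multiple; see Section~\ref{sec:further}.

It has long been known that Ingleton's inequality fails for oriented matroids, because the V\'amos matroid is orientable \cite{BLV}. Bj\"orner and Ziegler \cite{BZ} studied spheres cut out by pairs of pseudospheres, as models of complex arrangements. Swartz \cite{Swartz} represented every matroid by an arrangement of homotopy spheres, which need not be manifolds or come from an oriented matroid. Baker, Huh, Kim, Kummer and Lorscheid \cite{BHKKL} define representations of polymatroids over tracts. They impose Pl\"ucker relations with repeated indices, which we do not, and their notion is different from ours.

The difficulty is that the oriented matroids we need may be very far from realizable. However, the chirotope axioms are local on the base polytope, a fact also used by Celaya, Loho and Yuen \cite{CLY} to glue chirotopes along subdivisions. A large dilate of a strict polymatroid looks locally like a nested matroid, and nested matroids are realizable. We therefore construct a realization near each point, varying slowly with the point, and read off the signs of its minors.

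Section~\ref{sec:background} collects background. Section~\ref{sec:oriented} defines orientations and states the results. In Section~\ref{sec:local} we build slowly varying complex realizations from truncated Vandermonde matrices, and use K-theory to give them real coordinates that also vary slowly. Section~\ref{sec:flags} turns these into real matrices and studies their minors. Section~\ref{sec:patch} perturbs the matrices so that no minor is small enough to have an ambiguous sign, which completes the proof. Section~\ref{sec:further} lists open problems.

\section{Background: Polymatroids, chirotopes and polynomials}\label{sec:background}

Throughout, $E=[n]$ with $n\ge2$. For $x\in\Rr^E$ and $A\subseteq E$ we write $x(A)=\sum_{i\in A}x_i$ and $x_A=(x_i)_{i\in A}$. The standard basis vectors are $\ee_i$. Vectors and matrices are measured by their largest entry in absolute value. We put $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\ph(z)=z/|z|$.

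\subsection{Polymatroids and U-matroids}
A \defterm{polymatroid} is a monotone submodular function $\rho:2^E\to\Nn$ with $\rho(\0)=0$. We assume $\rho(i)>0$ for all $i$, since loops can be deleted and restored without affecting our results. A set $F$ is a \defterm{flat} if every larger set has larger rank. A flat is \defterm{cyclic} if $\rho(F)-\rho(F-i)<\rho(i)$ for all $i\in F$. Sets $A,A'$ form a \defterm{modular pair} if $\rho(A)+\rho(A')=\rho(A\cup A')+\rho(A\cap A')$.

Let $\ZZ$ consist of $E$ and the cyclic flats; it contains $\0$. The \defterm{base polytope} of $\rho$ is
\begin{equation}\label{eq:polytope}
\{x\in\Rr^E: 0\le x_i\le\rho(i)\ \ \forall i,\quad x(A)\le\rho(A)\ \ \forall A\in\ZZ,\quad x(E)=\rho(E)\}.
\end{equation}
Its points satisfy $x(A)\le\rho(A)$ for every $A\subseteq E$. To see this, pass from $A$ to its closure and then remove, one at a time, elements that violate cyclicity.

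A \defterm{U-matroid} \cite{BMS} is a function on an accessible distributive lattice of sets that satisfies the matroid rank axioms. Take disjoint chains $E_1,\dots,E_n$ with $|E_i|=\rho(i)$. The \defterm{count vector} of $F\subseteq\bigcup E_i$ is $(|F\cap E_i|)_i$, and we identify order ideals with their count vectors. Let $U(\rho)$ be the U-matroid on the lattice of ideals with rank function $x\mapsto\min_A\big(\rho(A)+x(E\sm A)\big)$. Its bases are the lattice points of \eqref{eq:polytope}. Its \defterm{generous extension} $\hat U(\rho)$ is the matroid whose bases are all sets with count vector in \eqref{eq:polytope}; see \cite[\S\S4,7]{BMS}. In $\hat U(\rho)$ the set $\bigcup_{i\in A}E_i$ has rank $\rho(A)$.

\subsection{Oriented matroids}
Call three real numbers \defterm{balanced} if they are all zero or include both a positive and a negative number. By \cite[Thm.~3.6.2]{BLSWZ}, an alternating sign function $\chi$ on $r$-tuples is the chirotope of an oriented matroid if and only if its support is the set of bases of a matroid and the triple
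\[
\chi(F,a,b)\chi(F,c,d),\quad -\chi(F,a,c)\chi(F,b,d),\quad \chi(F,a,d)\chi(F,b,c)
\]
is balanced for every $(r-2)$-tuple $F$ and all $a,b,c,d$. By the Folkman--Lawrence theorem \cite[Ch.~5]{BLSWZ}, a loopless oriented matroid of rank $r$ is represented by pseudospheres in $S^{r-1}$, any set of which meets in a sphere whose codimension is the rank of the set.

\subsection{Polynomial estimates}
Let $f$ be the maximum of the absolute values of finitely many real polynomials of degree at most $D$. Let $Q$ be a box and $0<\theta\le1$. The following are standard forms of the Chebyshev, Markov and Remez inequalities; for the last see \cite{BG}. The constants depend only on $D$ and the number of variables.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $Q'\subseteq Q$ is a box whose sides are at least $\theta$ times those of $Q$, then $\sup_Qf=O(\theta^{-D}\sup_{Q'}f)$.
\item\label{P2} On the box obtained by shrinking $Q$ by $\theta$ about its center, $f$ varies by $O(\theta\sup_Qf)$.
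\item\label{P3} If $f\not\equiv0$, the proportion of $Q$ on which $f\le\theta\sup_Qf$ is $O(\theta^{1/D})$.
\end{enumerate}

\section{Oriented U-matroids}\label{sec:oriented}

\begin{defn}
An \defterm{orientation} of $U(\rho)$ is a function $\chi:\Zz^E\to\{0,\pm1\}$, nonzero exactly on the bases, such that for all $x\in\Zz^E$ and $i<j<k<l$ the following triple is balanced:
\begin{equation}\label{eq:oct}
\begin{gathered}
\chi(x+\ee_i+\ee_j)\chi(x+\ee_k+\ee_l),\qquad
-\chi(x+\ee_i+\ee_k)\chi(x+\ee_j+\ee_l),\\
\chi(x+\ee_i+\ee_l)\chi(x+\ee_j+\ee_k).
\end{gathered}
\end{equation}
\end{defn}

\begin{example}
Let $X_1,\dots,X_n$ be real subspaces with zero intersection, and choose a generic ordered list of equations for each. Let $\chi(x)$ be the sign of the determinant formed by the first $x_i$ equations of each $X_i$. Then \eqref{eq:oct} is balanced by the three-term Pl\"ucker relation.
\end{example}

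\begin{prop}\label{prop:equiv}
The following are equivalent, and when they hold we call $\rho$ \defterm{orientable}.
\begin{enumerate}[label=(\alph*)]
\item $U(\rho)$ has an orientation.
\item $\hat U(\rho)$ is an orientable matroid.
\item Some oriented matroid has subsets $F_1,\dots,F_n$ such that $\bigcup_{i\in A}F_i$ has rank $\rho(A)$ for all $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\implies$(b): Order the ground set so that $E_1<\dots<E_n$. Give an increasing tuple the sign of its count vector, and extend to an alternating function. In a three-term condition, sorting the tuples multiplies all three products by the same sign. So we must check \eqref{eq:oct} for $i\le j\le k\le l$. If two indices coincide, then two of the three terms are negatives of each other. If these two vanish, so does the third, by symmetric basis exchange in $\hat U(\rho)$.

(b)$\implies$(a),(c): Restrict the chirotope to order ideals, and take $F_i=E_i$.

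(c)$\implies$(b): The matroid $\hat U(\rho)$ is obtained by adding $\rho(i)$ elements freely to the span of each $F_i$ and deleting the original elements. Each addition can be oriented as a lexicographic extension \cite[\S7.2]{BLSWZ}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\rho$ be a polymatroid in which no two incomparable cyclic flats form a modular pair. Then $c\rho$ is orientable for some positive integer $c$.
\end{thm}

The proof occupies Sections~\ref{sec:local}--\ref{sec:patch}. The hypothesis holds for every integer point in the interior of the polymatroid cone. It also holds for small perturbations that preserve the flats.

\begin{cor}\label{cor:lattice}
For every polymatroid $\rho$ and every integer $N\ge4\rho(E)$, the function $N\rho-\rho^2$ is a polymatroid with the same flats as $\rho$, and it has an orientable multiple.
\end{cor}

\begin{proof}
The function $\phi(t)=Nt-t^2$ is strictly increasing and strictly concave on $[0,2\rho(E)]$. Hence $\phi\circ\rho$ is a polymatroid with the same flats. Let $F,F'$ be incomparable flats of ranks $s,s'$, and let $t=\rho(F\cap F')<\min(s,s')$. Then
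\[\phi(\rho(F\cup F'))\le\phi(s+s'-t)<\phi(s)+\phi(s')-\phi(t),\]
so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:shannon}
If an inequality $\sum_Ac_A\rk\big(\bigcup_{i\in A}F_i\big)\ge0$ holds for all subsets $F_1,\dots,F_n$ of all oriented matroids, then it is a consequence of the Shannon inequalities.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:lattice} it holds for $\rho-\rho^2/N$. Letting $N\to\infty$, it holds for every polymatroid $\rho$. These generate the rational cone defined by the Shannon inequalities.
\end{proof}

\section{Local realizations}\label{sec:local}

\subsection{Cells and windows}
Fix a strict polymatroid $\rho$. Integers $m,d,B,M$ will be chosen in this order, depending only on $n$, each large in terms of the earlier ones and with $4m\mid d$. An integer $u$ then tends to infinity. Put
\[\eps=u^{-M},\qquad L=Mu^{8M},\qquad c=dL.\]
The word ``bounded'' and the symbols $O$ and $o$ refer to $u\to\infty$, with everything else fixed. We write $f\preceq g$ if $f\le u^Cg$ for all large $u$, where \emph{$C$ depends on $n$ but not on $B$ or $M$}. We write $f\approx g$ if $f\preceq g\preceq f$.

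Let $P$ be the set of bases of $U(c\rho)$. The \defterm{slack} of $A\in\ZZ$ at $x\in P$ is $\slk(A)=c\rho(A)-x(A)\ge0$. By strictness, the slacks of two incomparable members of $\ZZ$ have sum at least $c$. Hence
\begin{equation}\label{eq:chain}
\text{the members of $\ZZ$ with slack less than $c/2$ form a chain.}
\end{equation}

For $y\in\Zz^E$, the \defterm{cell} $Q_y$ is the set of $x\in\Zz^E$ for which each $w_i=x_i-dy_i-d/2$ lies in $[0,d]$. We consider only cells that meet $P$. The cell \emph{of} $x$ is the one with all $w_i<d$. A \defterm{block} is a pair $b=(i,s)\in E\times\Zz$, and the \defterm{window} $\Omega_y$ consists of the $2n$ blocks $(i,y_i)$ and $(i,y_i+1)$. We identify $A\subseteq E$ with the set of its blocks in the window. For $x\in Q_y$ put
\[a_{(i,y_i)}=d/2+\lceil w_i/2\rceil,\qquad a_{(i,y_i+1)}=\lfloor w_i/2\rfloor.\]
Thus the blocks of $i$ fill up in a staggered way as $x_i$ grows. In particular each $i$ has a \defterm{middle block}, for which $d/4\le a_b\le3d/4$.

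Put $\rho_y(A)=L\rho(A)-y(A)$, so that $\slk(A)=d\rho_y(A)-a(A)$. By \eqref{eq:chain}, the sets $A\in\ZZ$ with $\rho_y(A)<L/2$ form a chain. The conditions $|I\cap A|\le\rho_y(A)$ for $A\in\ZZ$ therefore define the independent sets of a nested matroid $N_y$ on $\Omega_y$. Its rank function is $\rk F=\min_{A\in\ZZ}(\rho_y(A)+|F\sm A|)$. For $x\in P\cap Q_y$ this says
\begin{equation}\label{eq:rank}
d\rk F-a(F)=\min_{A\in\ZZ}\Big(\slk(A)+a(A\sm F)+\sum_{b\in F\sm A}(d-a_b)\Big)\ge0.
\end{equation}
In particular $\rk A=\rho_y(A)$ whenever $\slk(A)<d$, and $N_y$ has rank $\rho_y(E)$.

A \defterm{framed space} on a set $\Omega$ of blocks is a subspace $\Lambda\subseteq\Cc^\Omega$ with matrices $\Gamma_b\in\SO(2m)$ for $b\in\Omega$. Here $\Rr^{2m}=\Cc^m$, so unit complex numbers lie in $\SO(2m)$. Restriction and deletion are coordinate projections, and contraction sets coordinates to zero. Given nonzero complex numbers $c_b$, we \defterm{rescale} a framed space by multiplying coordinate $b$ by $c_b$ and replacing $\Gamma_b$ with $\Gamma_b\ph(c_b)^{-1}$. Two framed spaces are \defterm{close} if, after a rescaling, their matrices $\Gamma_b$ differ by $O(\eps)$ and their suitably normalized Pl\"ucker coordinates differ by factors $1+O(\eps)$.

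\begin{thm}\label{thm:local}
There are framed spaces $\Lambda_y$ on the windows $\Omega_y$ with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} $\Lambda_y$ realizes $N_y$, and its nonzero Pl\"ucker coordinates have modulus $\approx1$.
\item\label{L2} If $Q_y\cap Q_{y+\ee_j}$ meets $P$, then $\Lambda_y/(j,y_j)$ is close to $\Lambda_{y+\ee_j}\sm(j,y_j+2)$.
\item\label{L3} Let $Z\subset Z'$ in $\ZZ$ and $S=Z'\sm Z$. The cells with $\rk Z=\rho_y(Z)$, $\rk Z'=\rho_y(Z')$ and prescribed $y_S$ fall into boundedly many classes, within each of which the minors $(\Lambda_y|Z')/Z$ are close.
\end{enumerate}
\end{thm}

Note that the errors are of size $u^{-M}$, while the exponent implicit in \ref{L1} is independent of $M$. The proof needs two lemmas.

\subsection{Truncated Vandermonde determinants}
Let $Y=Y_1\cup\dots\cup Y_l$ be a multiset of $N$ nonzero complex numbers, with $N$ bounded. Assume it is \defterm{layered}: $|z|\le|z'|/u$ whenever $z$ is in an earlier layer than $z'$. Fix integers $r_1<\dots<r_l=N$. In the matrix $(z^k)_{z\in Y,\,0\le k<N}$, replace by zero the entries with $z\in Y_t$ and $k\ge r_t$. Let $\sigma(Y)$ be the resulting determinant divided by the Vandermonde determinant $\Delta(Y)$. This quotient extends analytically to repeated points within a layer. Put $N_t=|Y_1|+\dots+|Y_t|$ and $k_t=r_t-N_t$. An \defterm{orbit} is the set of $M$ roots of an equation $z^M=\xi$.

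\begin{lem}\label{lem:sigma}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If some $k_t<0$ then $\sigma=0$. Otherwise $\sigma=1+O(1/u)$.
\item If $k_t\ge M$, then merging layers $t$ and $t+1$ and omitting $r_t$ changes $\sigma$ by $O(\eps)$.
\item Replacing an orbit contained in a layer by another orbit, keeping $Y$ layered, changes $\sigma$ by $O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the points $z_0,\dots,z_{N-1}$ by increasing modulus. The Laplace expansion of $\Delta(Y)$ along the layers is indexed by chains $C_1\subseteq\dots\subseteq C_l$ of column sets with $|C_t|=N_t$. Truncation keeps the terms with $C_t\subseteq[0,r_t)$ for all $t$. Divide every term by $\prod_t\big(\Delta(Y_t)\prod_{z\in Y_t}z^{N_{t-1}}\big)$. The full sum becomes $\prod(1-z/z')$, over pairs with $z$ in an earlier layer than $z'$.

Each term is now a Laurent monomial times a product of Schur polynomials. The largest monomial of a Schur polynomial pairs the larger parts with the larger variables. So if $c_0,\dots,c_{N-1}$ lists the columns, increasingly within each layer, the term is at most a constant times
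\[\prod_j|z_j|^{c_j-j}=\prod_j|z_j/z_{j+1}|^{\sum_{i\le j}(c_i-i)}\le u^{-\sum_te(C_t)},\qquad e(C)=\sum_{k\in C}k-\binom{|C|}2\ge0.\]
The unique chain with all $e(C_t)=0$ contributes $1$, and $C_t\not\subseteq[0,r_t)$ forces $e(C_t)>k_t$. This proves (a) and (b).

The same estimate shows that $\sigma$ is bounded when the layers are separated only by a factor $2$. As a function of $\xi$, it is therefore bounded and holomorphic on the annulus, possibly infinite, where the orbit keeps that separation. The two values of $\xi$ in (c) are separated from both ends of the annulus by a factor of at least $(u/2)^M$. By Cauchy's estimate, the nonconstant Laurent terms contribute $O(\eps)$ at both values.
\end{proof}

\subsection{Nearly parallel frames}
Moving through a complex realization rotates its coordinates. When the realization varies, the total rotation depends on the path. The next lemma absorbs this effect in a larger real orthogonal group. It is in the spirit of quantitative null-homotopy \cite{CDMW}, and it determines $m$.

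\begin{lem}\label{lem:frames}
Let $k=n-1$ and $R=2nu^{5M}$. For some $m$ depending only on $n$ there is a map $\Gamma:\Rr^k\times[0,u^{9M}]^k\to\SO(2m)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma(t,\eta)$ is $O(R)$-Lipschitz in $t$;
\item $\Gamma(t,\eta+\ee_j)=\Gamma(t,\eta)\ex(t_j)+O(\eps)$;
\item if $Rt_j\in\Zz$, then $\Gamma(t,\eta)\ex(-t_j\eta_j)$ does not depend on $\eta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=u^{4M}$. We construct a map $\Phi:[0,1]^k\times[0,V]^k\to\SO(2m)$, in variables $(\theta,v)$, that is $O(1)$-Lipschitz in $\theta$ and $O(V)$-Lipschitz in $v$, with
\begin{equation}\label{eq:Phi}
\Phi|_{\theta_j=0}\text{ independent of }v_j,\qquad \Phi|_{\theta_j=1}=\Phi|_{\theta_j=0}\ex(v_j).
\end{equation}
Given $\Phi$, write $Rt=\tau+\theta$ with $\tau\in\Zz^k$, and put $\Gamma(t,\eta)=\Phi(\theta,\eta/R)\ex(\tau\cdot\eta/R)$. This is well defined by \eqref{eq:Phi}, and (a)--(c) follow because $V/R=O(\eps)$.

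Regard $S^2$ as $[0,1]\times\Rr/\Zz$ with the locus where $\theta\in\{0,1\}$ or $v=0$ collapsed to a point. Form a line bundle $H$ on $S^2$ from the trivial bundle on the cylinder, identifying the fibers over that locus with $\Cc$ by $\ex(v)$ on $\theta=1$ and by $1$ elsewhere. Let $H_j$ be its pullback from the $j$th factor of $(S^2)^k$. In K-theory,
\[H_1\cdots H_k-1=\sum_{\0\ne J\subseteq[k]}\ \prod_{j\in J}(H_j-1),\]
and the term for $J$ is pulled back from the smash product $S^{2|J|}$. Take $m=2^k(k+1)$. Let $\mathcal E_J$ be a complex bundle of rank $k+1$ on $S^{2|J|}$ whose reduced class is $m$ times that term. Stably isomorphic complex bundles of equal rank at least $k$ on a $2k$-complex are isomorphic. Therefore
\[(H_1\otimes\dots\otimes H_k)^{\oplus m}\cong\Cc^{k+1}\oplus\bigoplus_J\mathcal E_J.\]
Fix a Lipschitz unitary isomorphism. It now suffices to trivialize the pullback of each $\mathcal E_J$ to $[0,1]^J\times[0,V]^J$ as an oriented Euclidean bundle, with the stated Lipschitz bounds. We require the frame to be a fixed frame of the base fiber wherever some $\theta_j\in\{0,1\}$; this gives \eqref{eq:Phi}.

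If $|J|=1$, then $\mathcal E_J$ has even degree, so it is already trivial as a real bundle on $S^2$. Otherwise, say $1,2\in J$. The pullback is glued from trivial bundles on the unit slabs in $v_1$ by a Lipschitz clutching function $g$ of the other variables. We may take $g$ to be $1$-periodic in each $v_j$, and equal to the identity when any variable is an integer. Let $g_N$ be $g$ with $v_2$ replaced by $Nv_2$. There is a homotopy from $g_{N+1}$ to $g_Ng$, given for $0\le v_2\le1$ by
\[g_N\Big(\min\Big(1,\frac{v_2}{1-s/N}\Big)\Big)\;g\Big(\max\Big(0,\frac{v_2-s}{1-s}\Big)\Big),\qquad s\text{ decreasing from }\tfrac N{N+1}\text{ to }0.\]
It is $O(1)$-Lipschitz in $\theta$ and $O(N)$-Lipschitz in the other variables, and it is the identity when some $\theta_j\in\{0,1\}$. Using these homotopies on successive slabs, with $N=V,V-1,\dots,1$, gives the trivialization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
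Let $g$ be the continuous function that is $1$ on $(-\infty,\frac14]$, $0$ on $[\frac12,\infty)$, and linear in between. For a cell $Q_y$ put
\[\ell_i=\sum_{A\in\ZZ,\ A\ni i}g(\rho_y(A)/L),\qquad z_{(i,s)}=u^{-\ell_i}\ex\Big(\frac{i+ns}{nM}\Big),\qquad \xi_i=z_{(i,s)}^M.\]
Let $\0=A_0\subset\dots\subset A_l=E$ be the members of $\ZZ$ with $\rho_y(A)\le2M$. Assign the points of $i\in A_t\sm A_{t-1}$ to layer $t$. By the chain property, $\ell_i\ge\ell_j+1$ for $i\in A_t$ and $j\notin A_t$, so these points are layered.

Put $r_t=3M|A_t|$, and let $\bar y_j\in[0,M)$ be the residue of $y_j$. Let $Y$ consist of the points $z_{(j,s)}$ with $0\le s<\bar y_j$, together with some orbits. In each layer we use copies of the orbit $z^M=\xi_j$ of its least element $j$, as many as make the first $t$ layers contain $r_t-\rho_y(A_t)$ points. This is possible because $\rho_y(A_t)\equiv-y(A_t)\pmod M$ and $0\le\rho_y(A_t)\le2M$.

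For $b=(i,s)\in\Omega_y$, let $\phi_y(b)$ be the product of $z_b-z_{(j,s')}$ over $j\ne i$ and $0\le s'<\bar y_j$, with an extra factor $z_b-z_{(i,s-1)}$ if $s=y_i$. For a tuple $I$ of $\rho_y(E)$ blocks of $\Omega_y$, identified with their points, define
\[p_y(I)=\Delta(I)\,\sigma(Y\cup I)\prod_{b\in I}\ph\phi_y(b).\]
For distinct points, $\Delta(I)\sigma(Y\cup I)$ is the truncated determinant of $Y\cup I$ divided by
\begin{equation}\label{eq:denom}
\Delta(Y)\prod_{b\in I}\prod_{z\in Y}(z_b-z).
\end{equation}
Hence $p_y$ satisfies the Pl\"ucker relations, and by continuity this remains true for repeated points. Let $\Lambda_y$ be the corresponding subspace. Since $k_t=\rho_y(A_t)-|I\cap A_t|$, Lemma~\ref{lem:sigma}(a) gives \ref{L1}.

Next we define the frames. For $i\ne j$, the phase of $\xi_i-\xi_j$ is a continuous function of $\ell_i-\ell_j$. When $|\ell_i-\ell_j|\ge1$ it is within $O(\eps)$ of a $2n$th root of unity. So $\ph(\xi_i-\xi_j)=\ex(t_{ij})+O(\eps)$, where $t_{ij}$ is an $O(\log u)$-Lipschitz function of $\ell_i-\ell_j$ that takes a constant value in $\frac1{2n}\Zz$ on each of $(-\infty,-1]$ and $[1,\infty)$. Give both blocks of $i$ the matrix
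\[\Gamma\big((t_{ij})_{j\ne i},\ (\lfloor y_j/M\rfloor+1)_{j\ne i}\big).\]

To prove \ref{L2}, pass from $y$ to $y+\ee_j$ and let $o=(j,y_j)$. Each $\ell_i$ changes by $O(1/L)$. This changes the points, their differences, $\sigma$ and $\Gamma$ by relative errors $O(\eps)$. Any set that joins the chain $(A_t)$ has $k_t\ge2M-2n\ge M$, and can be omitted by Lemma~\ref{lem:sigma}(b). The new multiset $Y$ then differs from the old $Y\cup\{z_o\}$ only in the positions of orbits within layers, so Lemma~\ref{lem:sigma}(c) applies. Finally,
\[\Delta(o,I)=\Delta(I)\prod_{b\in I}(z_b-z_o)\qquad\text{and}\qquad\phi_{y+\ee_j}(b)=\phi_y(b)(z_b-z_o),\]
except that the last expression must be divided by $\xi_i-\xi_j$ when $b$ belongs to $i\ne j$ and $M\mid y_j+1$. In exactly that case the frame of $i$ is multiplied by $\ph(\xi_i-\xi_j)$, up to $O(\eps)$, by Lemma~\ref{lem:frames}(b). This proves \ref{L2}.

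In \ref{L3} there are boundedly many values of $y(Z)$; fix one. Then $\rho_y(A)$ is determined for $Z\subseteq A\subseteq Z'$, and hence so are the points of $S$, up to a common positive factor. The Pl\"ucker coordinates of the minor come from truncated determinants with $k_t=0$ at both $Z$ and $Z'$. These are block triangular, and the middle block involves only the layers in $S$. In \eqref{eq:denom}, the other layers contribute the factors of $\phi_y(b)$ with $j\notin S$, whose phases cancel in $p_y$, and boundedly many factors $\xi_i-\xi_j$ with $|\ell_i-\ell_j|\ge1$. So the minor is determined up to relative errors $O(\eps)$ and multiplication of its coordinates by positive numbers and $2n$th roots of unity. By Lemma~\ref{lem:frames}(c), its frames are determined up to $2n$th roots of unity. Fixing all these roots defines the classes. \qed

\section{Generic flags}\label{sec:flags}

Regard $\Lambda_y\otimes\Cc^{d/2}$ as a real vector space with its complex orientation. Let $\pi_b$ map it to $\Cc^{d/2}=\Rr^d$ by taking coordinate $b$ and then applying $d/2m$ diagonal copies of $\Gamma_b$. Suppose each block has a real $d\times d$ matrix $G_b$. For $x\in Q_y$ with $x(E)=c\rho(E)$, let $X=X_y(x;G)$ be the square matrix whose rows are the first $a_b$ coordinates of $G_b\pi_b$, with $b\in\Omega_y$ in lexicographic order. We omit $y$ when $Q_y$ is the cell of $x$.

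Let $\kappa$ bound the dimension of the manifold of framed spaces on $2n$ blocks, and take $d\ge4(n+1)\kappa$. By \eqref{eq:chain}, for each $x\in P$ we can fix $0\le k\le n\kappa$ so that no slack lies in $(k,k+\kappa]$. The members of $\ZZ$ with slack at most $k$ are the \defterm{cuts} of $x$. They form a chain $\0=Z_0\subset\dots\subset Z_l=E$, whose differences $S_t=Z_t\sm Z_{t-1}$ are the \defterm{clusters} of $x$.

As coordinates on $\Lambda_y$ we use the union of the lexicographically first bases of the minors $(N_y|Z_t)/Z_{t-1}$. Then the rows and columns of $X$ are both grouped by clusters, and $X$ is block lower triangular. For bounded $G$ its entries are $\preceq1$ in absolute value.

An \defterm{interval} $I=(Z,Z')$ of $x$ is a pair of cuts $Z\subset Z'$. Let $X_I$ be the diagonal part of $X$ belonging to $S=Z'\sm Z$. It is built from $(\Lambda_y|Z')/Z$ in the same way that $X$ is built from $\Lambda_y$. Deleting $\slk(Z)$ rows and $\slk(Z')$ columns from $X_I$ leaves a square matrix. Let $\nu_I=\nu_{x,I}$ be the largest absolute value of a minor obtained in this way. Thus $\nu_{(\0,E)}=|\det X|$. For an empty interval put $\nu=1$.

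\begin{lem}\label{lem:normal}
There are matrices $G^*_{i,0},G^*_{i,1}$ of positive determinant, depending only on $n$, and a number $\delta\approx1$ with $\delta=o(1)$, such that the following holds. Suppose each $G_{(i,s)}$ is within $3\delta$ of $G^*_{i,\,s\bmod2}$. Let $x\in P$ and $j\in S_t$. Let $\Theta$ be a matrix with $\|\Theta\|\le\delta$, supported on the rows of clusters $\ge t$ and the columns of clusters $\le t$. Then
\[X(x;G)+\Theta=(1+U_1)X(x;G')(1+U_2),\]
where $U_1,U_2$ are block lower triangular, $G'$ differs from $G$ in one block of $j$, and the norms of $U_1$, $U_2$ and $G'-G$ are $\preceq\|\Theta\|$.
\end{lem}

\begin{proof}
Let $b$ be a middle block of $j$. Write $X_\le=X_{(\0,Z_t)}$ and $X_\ge=X_{(Z_{t-1},E)}$. We claim that for generic $G^*$ the following hold at $G=G^*$, for \emph{every} framed realization of $N_y$:
\begin{enumerate}[label=(\roman*)]
\item no nonzero $v\in\ker X_\le$ has $\pi_bv=0$;
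\item every nontrivial linear relation among the rows of $X_\ge$ involves a row of $b$.
\end{enumerate}
There are finitely many combinatorial types $(N_y,a,(Z_t),j,y\bmod2)$ for given $n$, and the framed spaces vary in dimension at most $\kappa$. So it suffices to show that, for a fixed framed space, the invertible $G$ violating (i) or (ii) have codimension greater than $\kappa$.

For (i), let $F\ni b$ be the set of blocks of $Z_t$ on which $v$ vanishes. Such $v$ lie in a space of dimension $d(\rk Z_t-\rk F)$, and each imposes $a(Z_t\sm F)$ independent conditions on $G$. The codimension is therefore greater than $d\rk F-a(F)-\slk(Z_t)$. Let $A$ attain the minimum in \eqref{eq:rank}. If $b\notin A$, the minimum is at least $d/4\ge k+\kappa$. If $A$ is not a cut, it exceeds $k+\kappa$. Otherwise $A$ is a cut containing $j$, so $A\supseteq Z_t$. Then $\rk F\ge\rho_y(A)\ge\rk Z_t$, and $v=0$.

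For (ii), put $Z=Z_{t-1}$. A relation gives covectors $f_{b'}$, each in the span of the first $a_{b'}$ rows of $G_{b'}$, with $\sum f_{b'}\pi_{b'}=0$ on the contraction by $Z$. Let $F\not\ni b$ be their support. Such families lie in a space of dimension $d(|F|-\rk(F\cup Z)+\rk Z)$, and each imposes $\sum_{b'\in F}(d-a_{b'})$ conditions. The codimension is greater than $d\rk(F\cup Z)-a(F\cup Z)-\slk(Z)$. Let $A$ attain the minimum in \eqref{eq:rank} for $F\cup Z$. If $b\in A$ or $A$ is not a cut, we conclude as before. Otherwise $A\subseteq Z$, so $\rk(F\cup Z)\ge\rk Z+|F|$ and there is no relation. This proves the claim.

Now let $U_1$ and $U_2$ be supported in positions $(\ge t,\le t)$, and let $G'_b$ vary. The polynomial map
\[(U_1,U_2,G'_b)\longmapsto(1+U_1)X(x;G')(1+U_2)-X(x;G)\]
takes values in the space of matrices $\Theta$. At $G=G^*$ its differential at $(0,0,G_b)$ is onto. Indeed, let $\Psi$ be orthogonal to the image. Varying $U_1$ shows that the rows of $\Psi$ lie in $\ker X_\le$. Varying $U_2$ shows that its columns are relations among the rows of $X_\ge$. Varying $G'_b$ shows that its rows indexed by $b$ are killed by $\pi_b$. These rows vanish by (i), so $\Psi=0$ by (ii).

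For each type, the framed realizations whose nonzero Pl\"ucker coordinates have ratios at most $T$ form a compact semialgebraic set. The least singular value of the differential has a positive minimum on this set. That minimum is a semialgebraic function of $T$, so it is at least $T^{-C}$ for large $T$, with $C$ depending only on $n$. By \ref{L1}, the differential has a right inverse of norm $\preceq1$. The coefficients of the map are also $\preceq1$. The lemma follows from the quantitative inverse function theorem, with $\delta$ a sufficiently negative power of $u$.
\end{proof}

From now on we write $G_{(i,s)}=G^*_{i,\,s\bmod2}+\delta h_{(i,s)}$ with $\|h_{(i,s)}\|\le3$, and regard $X$ and $\nu_I$ as functions of $h$. Estimates \ref{P1}--\ref{P3} apply to $\nu_I$ with $D=2nd$. For $T\subseteq E$, let $h_T$ denote the variables of the blocks of $T$ in the window.

\begin{cor}\label{cor:product}
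Let $I=(Z,Z')$ be an interval of $x\in P$, and let $S=Z'\sm Z$.
\begin{enumerate}[label=(\alph*)]
\item For $T\subseteq S$ we have $\sup_{h_{S\sm T}}\nu_I\approx\prod_{I'}\nu_{I'}$, where $I'$ runs over the maximal intervals whose clusters all lie in $T$.
\item Let $J\subseteq S$ be a cluster, $j\in J$, $\|h\|\le2$ and $\tau\le1$. The supremum of $\nu_I$ over changes of size at most $\tau$ in $h_J$ is $\preceq$ its supremum over changes of size at most $\tau$ in $h_j$.
\end{enumerate}
\end{cor}

\begin{proof}
A change in $h_J$ adds to $X$ a matrix with the support of $\Theta$ in Lemma~\ref{lem:normal}. Block triangular row and column operations near the identity change $\nu_I$ by a bounded factor. So (b) follows from the lemma, after shrinking $\tau$ by a factor $\approx1$ and applying \ref{P1}. In the same way,
\[\sup_{h_j}\nu_I\approx\sup_{\|\Theta\|\le1}\nu_I(X+\Theta).\]

Let $I_-$ and $I_+$ be the parts of $I$ before and after $J$. We claim that the right side is $\approx\nu_{I_-}\nu_{I_+}$. A minor in the definition of $\nu_I$ omits at most $\slk(Z)$ rows of $I_-$ and at most $\slk(Z')$ columns of $I_+$. Within $X_I$, those rows and columns are supported in $X_{I_-}$ and $X_{I_+}$, and $\Theta$ does not affect them. Laplace expansion gives the upper bound.

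Conversely, take minors attaining $\nu_{I_-}$ and $\nu_{I_+}$. Omit the other rows of $I_-$ and the other columns of $I_+$; if one of these intervals is empty, omit rows or columns of $J$ instead. The remaining rows and columns outside the two minors form a square on which $\Theta$ is arbitrary. Put a variable on its diagonal. The leading coefficient of the resulting minor is $\pm\nu_{I_-}\nu_{I_+}$. This proves the claim, and (a) follows by applying it to each $j\in S\sm T$ in turn.
\end{proof}

Fix $Z\subset Z'$ in $\ZZ$, and put $I=(Z,Z')$ and $S=Z'\sm Z$. The \defterm{position} of $x$ is $(x_S,x(Z))$. Among the points of $P$ having $I$ as an interval, two belong to the same \defterm{site} if they have the same position, the same cuts, and cells in the same class of \ref{L3}. Only boundedly many sites share a value of $y_S$.

\begin{lem}\label{lem:compare}
\leavevmode
\begin{enumerate}[label=(\alph*)]
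\item If $x,x'$ belong to the same site, then $\nu_{x,I}\preceq\nu_{x',I}+\eps$ as functions of $h_S$.
\item If $x\in P\cap Q_y\cap Q_{y+\ee_j}$, then $|\det X_y(x;h)-\omega\det X_{y+\ee_j}(x;h)|\preceq\eps$ for some positive $\omega\approx1$.
\end{enumerate}
\end{lem}

\begin{proof}
In the definition of closeness, the scalars $c_b$ can be multiplied by a positive constant on each connected component of the matroid. By \ref{L1} we may thus assume that all $|c_b|\approx1$. Each coordinate is a combination of the basis coordinates whose coefficients are ratios of Pl\"ucker coordinates. So the matrices built from close framed spaces agree up to an error $\preceq\eps$, after a positive rescaling of rows and a complex rescaling of coordinates by factors of modulus $\approx1$. This proves (a).

In (b), the block $(j,y_j+2)$ contributes no rows. The block $(j,y_j)$ contributes all $d$ of its rows, so it can be removed by contraction. This multiplies the determinant by a positive factor $\approx1$, because $d$ is even, $\det G_b>0$, and complex changes of coordinates preserve orientation. Now apply \ref{L2}.
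\end{proof}

\section{Patching the local realizations}\label{sec:patch}

We would like to orient $U(c\rho)$ by the signs of the determinants $\det X(x;h)$. For fixed $h$, some of them may be smaller than the errors in Lemma~\ref{lem:compare}. We correct this by letting $h$ vary slowly with $x$, through successive local perturbations in the spirit of Donaldson's quantitative transversality \cite{Donaldson}. Near the boundary a small minor persists along a whole face, so we treat one interval at a time.

Put $\gamma=1/(4D(n+1))$. For $0\le p<q\le n$ define
\[w_{p,q}=u^{B^{(p+1)n-q+1}},\qquad W_{p,q}=w_{p,q}^{\gamma},\qquad\alpha_{p,q}=\prod_{p<q'\le q}w_{p,q'}^{-1}.\]
List the numbers $w_{p,q}$ by increasing $p$, and for equal $p$ by decreasing $q$. The first is $u^B$, and each later one is at least the $B$th power of its predecessor. We take $B$ large compared with $D$, $n/\gamma$ and the exponents implicit in $\preceq$. Then we put $\mu=w_{n-1,n}^{-D-1}$ and choose $M$ so that $\eps\le\mu^{n+1}$. In particular every $W_{p,q}$ is $o(L)$.

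\begin{prop}\label{prop:patch}
There are values $h(x)$ for $x\in P$ with the following property. If $x,x'\in P$ and $\|x-x'\|\le1$, then $\det X(x;h(x'))$ has the same sign as $\det X(x;h(x))$, and has absolute value at least $\mu^n/4$.
\end{prop}

\begin{proof}
The \defterm{level} of $j\in E$ at $x$ is the size of the largest cut not containing $j$. For $p\le r<q$ put
\[\lambda(p,q,r)=\alpha_{r,q}\,W_{r,n}^{-(r-p+1)/(2n)}\ \ge\ \alpha_{r,q}W_{r,n}^{-1/2}.\]
Let $I=(Z,Z')$ be an interval of $x$, with $p=|Z|$ and $q=|Z'|$. Call $(x,I)$ \defterm{stable} at $h$ if $\nu_I(h)\ge\mu^{q-p}$ and $\max\nu_I\le4\min\nu_I$ on the box about $h$ in which each $h_j$ of level $r$ moves by at most $\lambda(p,q,r)$.

Start with $h(x)=h^0$ for all $x$, where the entries of the matrices $h^0_b$ are independent and uniform in $[-1,1]$. Process the pairs $I=(Z,Z')$ from $\ZZ$ by increasing $q$, and for equal $q$ by decreasing $p$. At the stage for $I$ we add perturbations to $h$ that make $(x,I)$ stable at $h(x)$, for every $x$ having $I$ as an interval. During that stage write $S=Z'\sm Z$, and abbreviate $w_{p,q},W_{p,q},\alpha_{p,q}$ to $w,W,\alpha$.

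\medskip
\noindent\underline{\textbf{Step 1: Bumps.}}
A \defterm{bump} for $I$ is specified by a set $\Sigma$ of at most $K$ sites, whose positions have diameter at most $W$, and by matrices $\beta_0,\beta_1$ of norm at most $\alpha$. The bounded number $K$ is chosen in Step~2. Pick a point $x^0$ in one of these sites. Let $A_0$ be the smallest member of $\ZZ$ that properly contains $Z$ and has slack less than $c/2$ at $x^0$, and pick $i\in A_0\sm Z$. The bump adds $\psi(x)\beta_{s\bmod2}$ to each $h_{(i,s)}(x)$, where
\[\psi(x)=\max\big(0,\ 1-3K\operatorname{dist}(x,\Sigma)/W\big)\]
and distance is measured between positions. The bumps of one stage will have disjoint supports.

Suppose $x\in P$ is within distance $1$ of a point where $\psi\ne0$. The slacks at $x$ of all sets between $Z$ and $Z'$ are within $O(W)$ of their slacks at $x^0$. By \eqref{eq:chain},
\begin{equation}\label{eq:left}
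\text{every cut of $x$ is comparable with $Z'$, and either lies in $Z$ or contains $i$.}
\end{equation}
In particular $i$ has level at most $p$ at $x$. Applying this to the bumps of all stages has three consequences for a point $x$ with interval $I$.

\begin{enumerate}[label=(\roman*)]
\item An earlier bump affecting $h_S(x)$ belongs to a pair $(Y,Y')$ with $Z\subseteq Y\subset Y'\subseteq Z'$. So during the stage for $I$, the value $h_S(x)$ depends only on the position of $x$.
\item A later bump affecting $h_j(x)$, for $j\in S$ of level $r$, has sizes $p'\ge r$ and $q'>q$. Its norm is at most $\alpha_{p',q'}=o(\lambda(p,q,r))$. So at all later times the box of half the radii about $h(x)$ lies in the box on which $(x,I)$ was made stable.
\item If $\|x-x'\|\le1$ and $j$ has level $r$ at $x$, each bump contributes $O(\alpha_{p',q'}/W_{p',q'})$ to $h_j(x)-h_j(x')$, with $p'\ge r$. Each such quantity is $o(\alpha_{r,n}W_{r,n}^{-1/2})$, hence $o(\lambda(0,n,r))$.
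\end{enumerate}
The last stage is $I=(\0,E)$, where $\nu_I=|\det X|$. Stability at that stage, together with (iii), proves the proposition. It remains to carry out one stage.

\medskip
\noindent\underline{\textbf{Step 2: Bad sites are sparse.}}
Fix in advance a representative $x$ of each site, and write $J$ for its first cluster in $S$. Call the site \defterm{bad} if $\max\nu_I>2\min\nu_I$ as $h_J$ moves by at most $2\alpha$ from its current value. We claim that for some bounded $K$, with probability $1-o(1)$, every ball of radius $W$ in the space of positions contains at most $K$ bad sites.

The earlier bumps in (i) have $W_{p',q'}\ge W$, so by the claim for earlier stages only boundedly many meet a given ball. Their matrices $\beta$ will come from a fixed set of bounded size. Hence the ball and the earlier bumps on it range over a deterministic list of $u^{O(1)}$ possibilities. Fix one possibility. Then $h_S(x)$ is $h^0_S$ plus a deterministic shift.

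Suppose the ball has many bad sites. By the Erd\H os--Rado sunflower lemma, for any prescribed $K'$ we can find $K'$ of them and a set $T\subsetneq S$ as follows: their vectors $y_S$ are congruent modulo $2$, agree on $T$, and have pairwise distinct entries at each $j\in S\sm T$. Thus the sites share their blocks over $T$, and use disjoint blocks over $S\sm T$.

For each representative put $F(h_T)=\sup_{h_{S\sm T}}\nu_I$. By Corollary~\ref{cor:product}(a), $F$ is $\approx$ a product of functions $\nu_{I'}$ from earlier stages. At most one factor involves $h_J$. That factor has sizes $(p,q')$ with $q'<q$, and $\lambda(p,q',p)/2\ge\alpha w^{1/2}$. So by (ii), the actual process satisfies
\begin{equation}\label{eq:core}
F(h_T)>0,\quad\text{and}\quad F\preceq F(h_T)\text{ as $h_{J\cap T}$ moves by at most $\alpha w^{1/2}$.}
\end{equation}

Condition on the shared variables, and suppose they satisfy \eqref{eq:core} for all $K'$ sites. Then $\nu_I\preceq F(h_T)$ as $h_J$ moves by at most $\alpha w^{1/2}$. By \ref{P2}, the site can be bad only if $\nu_I(h)\preceq w^{-1/2}F(h_T)$. By \ref{P1} and \ref{P3}, this has conditional probability $\preceq w^{-1/(2D)}$. These $K'$ events are conditionally independent. The ball contains $O(W^{n+1})=O(w^{1/(4D)})$ sites, so the total probability of failure is at most
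\[u^{O(1)}\big(u^Cw^{-1/(4D)}\big)^{K'},\]
where $C$ does not depend on $B$ and the first exponent does not depend on $K'$. Since $w\ge u^B$, this is $o(1)$ for a large bounded $K'$. The claim follows. There are boundedly many stages, so some $h^0$ satisfies it at every stage.

\medskip
\noindent\underline{\textbf{Step 3: Choosing the bumps.}}
Join two bad sites if their positions are within $W/K$. By Step~2, each component $\Sigma$ has at most $K$ sites. We use one bump for each component, so the supports are disjoint. By \eqref{eq:left}, the element $i$ of a bump lies in the first cluster of every site it affects.

By \ref{P3}, we can choose $\beta$ so that, for each representative in $\Sigma$, the value $\nu_I(h+\beta)$ is at least a fixed positive fraction of its supremum over $\|\beta\|\le\alpha$. By \ref{P2}, we can take $\beta/\alpha$ from a fixed finite grid. After adding the bumps, every representative satisfies
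\begin{equation}\label{eq:margin}
\nu_I\preceq\nu_I(h)\quad\text{as $h_J$ moves by at most $\alpha$.}
\end{equation}
For bad sites this follows from \ref{P1} and Corollary~\ref{cor:product}(b). For the others it holds by definition, since $h_J$ has moved by at most $\alpha$.

\medskip
\noindent\underline{\textbf{Step 4: Stability.}}
Let $I_+$ be the part of $I$ after $J$. It is empty or was treated earlier. By \eqref{eq:margin}, \ref{P1} and Corollary~\ref{cor:product}(a),
\begin{equation}\label{eq:lower}
\alpha^D\nu_{I_+}(h)\preceq\nu_I(h).
\end{equation}
Since $\alpha\ge w_{n-1,n}^{-1}$, this gives $\nu_I(h)\ge\mu^{q-p}$. The error $\eps$ in Lemma~\ref{lem:compare}(a) is therefore negligible. By that lemma and (i), the estimate \eqref{eq:margin} holds at every point of the site. Hence so do \eqref{eq:lower} and the bound $\nu_I(h)\ge\mu^{q-p}$.

By \eqref{eq:margin} and \ref{P2}, moving $h_J$ by at most $\lambda(p,q,p)=\alpha W_{p,n}^{-1/(2n)}$ changes $\nu_I$ by $o(\nu_I(h))$. If $I_+$ is nonempty, let the other variables move too. On the box for $I_+$ with half the radii, $\nu_I\preceq\nu_{I_+}(h)$ for all $h_J$, by Corollary~\ref{cor:product}(a) and (ii). The radii for $I$ are smaller than those for $I_+$ by a factor of at least $W_{p+1,n}^{1/(2n)}$. By \ref{P2} and \eqref{eq:lower}, the further change in $\nu_I$ is
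\[\preceq W_{p+1,n}^{-1/(2n)}\alpha^{-D}\nu_I(h),\]
and this is $o(\nu_I(h))$ by the choice of $B$. So $(x,I)$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u$ large. Let $\chi(x)$ be the sign of $\det X(x;h(x))$ for $x\in P$, and let $\chi=0$ elsewhere. By Proposition~\ref{prop:patch}, its support is $P$. We check \eqref{eq:oct} for a given $x$ and $i<j<k<l$. We may assume that one of the six points involved, say $x'$, lies in $P$. If any of the six violates a bound $0\le x_e\le c\rho(e)$, then each of the three products has a zero factor. So assume none does.

All six points lie in the cell $Q_y$ of $x$. For each of them, say $v$, consider $\det X_y(v;h(x'))$. If $v\notin P$, then $a(A)>d\rho_y(A)\ge d\rk A$ for some $A\in\ZZ$, so the determinant is zero. If $v\in P$, then the cell of $v$ is reached from $Q_y$ in at most two steps, through cells containing $v$. By Lemma~\ref{lem:compare}(b), Proposition~\ref{prop:patch} and $\eps\le\mu^{n+1}$, the determinant has sign $\chi(v)$.

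These six matrices arise from one matrix by inserting two of four fixed rows. The three-term Pl\"ucker relation therefore gives three real numbers with sum zero whose signs are those in \eqref{eq:oct}. So $\chi$ is an orientation of $U(c\rho)$, and $c\rho$ is orientable by Proposition~\ref{prop:equiv}.
\end{proof}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Does every polymatroid have an orientable multiple? The Fano plane is not covered by Theorem~\ref{thm:main}. Without strictness, the nearly tight sets form a distributive lattice that need not be a chain. Both the layers of Section~\ref{sec:local} and the order of the stages in Section~\ref{sec:patch} would need replacements.
\item How large must $c$ be in Theorem~\ref{thm:main}? Our proof gives no useful bound.
\item What is the right notion of orientation for a U-matroid whose characteristic lattice is not a product of chains, and does it extend to the generous extension as in Proposition~\ref{prop:equiv}?
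\item Which topological invariants distinguish the complements of the sphere arrangements constructed here from complements of linear subspace arrangements?
\end{enumerate}

\end{document}
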